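# A short proof that unions of pluripolar hulls are convergence sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Ma proved that the union of the pluripolar hulls of countably many compact pluripolar subsets of $\mathbb P^n$ is the convergence set of a divergent power series. We give a short proof. The series is defined directly from the given compact sets by two inequalities, with no preliminary study of their hulls. The $F_\sigma$ property of the hulls, a main step of the original proof, becomes a corollary.

## 1. Introduction

### Definitions

Let $n\ge1$, and write $[z]\in\mathbb P^n$ for the line through $z\in\mathbb C^{n+1}\setminus\{0\}$. For a formal series $f\in\mathbb C[[z_0,\dots,z_n]]$, let $\operatorname{Conv}(f)$ be the set of $[z]$ such that $f(tz)\in\mathbb C[[t]]$ has positive radius of convergence. A *convergence set* is a set $\operatorname{Conv}(f)$ with $f$ divergent, that is, not absolutely convergent in any neighborhood of $0$.

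Let $\mathcal P$ be the class of $\omega$-plurisubharmonic functions on $\mathbb P^n$, where $\omega$ is the Fubini–Study form. In homogeneous coordinates, these are the functions $\varphi:\mathbb P^n\to[-\infty,\infty)$ for which
$$\tilde\varphi(z)=\varphi([z])+\log|z|,\qquad \tilde\varphi(0)=-\infty,$$
is plurisubharmonic on $\mathbb C^{n+1}$. We allow $\varphi\equiv-\infty$.

A set $E\subset\mathbb P^n$ is *pluripolar* if some $\varphi\in\mathcal P$, $\varphi\not\equiv-\infty$, equals $-\infty$ on $E$. Its *pluripolar hull* is
$$E^*=\{x\in\mathbb P^n:\ \varphi(x)=-\infty\text{ for every }\varphi\in\mathcal P\text{ with }\varphi|_E=-\infty\}.$$

**Theorem** (Chen–Ma [2, Theorem 4.5]). *If $K_1,K_2,\dots$ are compact pluripolar subsets of $\mathbb P^n$, then $K=\bigcup_jK_j^*$ is a convergence set.*

### Previous results

For $n=1$, Sathaye [9], completing work of Lelong [5], showed that the convergence sets are exactly the $F_\sigma$ polar sets. Levenberg and Molzon [6] showed that convergence sets are pluripolar, and that compact complete pluripolar subsets of $\mathbb C^n$ are convergence sets in $\mathbb C^n$. Ma and Neelon [7] showed that countable unions of closed complete pluripolar subsets of $\mathbb P^n$ are convergence sets. The Theorem generalizes their result. The proof in [2] is the only earlier proof I know, though I have not been able to search the later literature.

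The difficulty is that polynomial approximation gives control on compact sets, while $K_j^*$ need not be compact. Chen and Ma handle this in four stages:

1. They introduce relative extremal functions with a parameter, prove concavity in the parameter, and deduce an exhaustion $K_j^*=\bigcup_mK_j^{(m)}$.
2. They prove that each $K_j^{(m)}$ is compact, using regularization of $\omega$-plurisubharmonic functions [3] and Siciak's approximation theorem [10].
3. They show that finite unions of these sets have a separation property ("Property J") at points outside $K$.
4. They multiply powers of the separating polynomials by powers of linear forms, and finish with a covering argument.

### What is new

The contribution here is the proof. We impose no condition on the hulls. We take *all* homogeneous polynomials with Gaussian rational coefficients whose normalized logarithm is, for some $k$, less than $k$ everywhere and less than $-k^2$ on $K_1\cup\dots\cup K_k$. Because $k^2/k\to\infty$, this family is automatically pointwise bounded on the hulls.

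This removes the extremal functions, the exhaustion of the hulls and its compactness, the auxiliary linear forms, and the covering argument. One approximation lemma remains. We prove it from the textbook fact that pseudoconvex domains are holomorphically convex. We use no result of [2] or [7], and neither of the two approximation theorems in stage 2.

## 2. Preliminaries

The class $\mathcal P$ is convex, contains $0$, and is stable under adding real constants. Its members are upper semicontinuous, hence bounded above. Moreover, for finite or countable sums,
$$\varphi_i\in\mathcal P,\quad \varphi_i\le0,\quad c_i>0,\quad \sum c_i\le1\quad\Longrightarrow\quad\sum c_i\varphi_i\in\mathcal P. \tag{1}$$
Indeed, the partial sums are convex combinations of $0$ and the $\varphi_i$, and they decrease.

A *form* is a nonzero homogeneous polynomial on $\mathbb C^{n+1}$ of positive degree. We call it *rational* if its coefficients lie in $\mathbb Q+i\mathbb Q$. A form $p$ of degree $d$ defines a function $u_p\in\mathcal P$ by
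$$u_p([z])=\frac1d\log|p(z)|-\log|z|.$$

We use the following classical theorem of Oka, Bremermann and Norguet. See [4, Theorems 2.5.5 and 4.2.8], and [8, Chapter II, §3] for the formulation with sequences.

> **Holomorphic convexity.** If $\Omega\subset\mathbb C^N$ is a pseudoconvex domain and $(w_\nu)$ is a sequence in $\Omega$ with no accumulation point in $\Omega$, then some holomorphic function on $\Omega$ is unbounded on $(w_\nu)$.

Recall that $\{v<0\}$ is pseudoconvex whenever $v$ is plurisubharmonic on $\mathbb C^N$. For smooth $v$, the function $|z|^2-\log(-v)$ is a plurisubharmonic exhaustion. In general, mollifying $v$ exhibits $\{v<0\}$ as an increasing union of such sets.

**Lemma.** *Let $\varphi\in\mathcal P$, let $L\subset\mathbb P^n$ be compact, let $x\in\mathbb P^n$, and let $a,b,c\in\mathbb R$. Suppose that*
$$\varphi<a\ \text{ on }\mathbb P^n,\qquad \varphi<b\ \text{ on }L,\qquad \varphi(x)>c.$$
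*Then there is a rational form $p$ such that $u_p$ satisfies the same three inequalities.*

*Proof.* Let $S$ be the unit sphere of $\mathbb C^{n+1}$, let $S_L=\{z\in S:[z]\in L\}$, and choose $\xi\in S$ with $[\xi]=x$. We need a rational form $p$, of some degree $d$, with
$$|p|<e^{ad}\ \text{ on }S,\qquad |p|<e^{bd}\ \text{ on }S_L,\qquad |p(\xi)|>e^{cd}. \tag{2}$$
Since $S$ and $S_L$ are compact, for fixed $d$ these are open conditions on the coefficients. So we may ignore rationality.

The set
$$\Omega=\{\tilde\varphi<0\}=\{tz:\ z\in S,\ |t|<e^{-\varphi([z])}\}$$
is a pseudoconvex domain, star-shaped about $0$. Put $R=e^{-\varphi(x)}<\infty$. The segment $\{t\xi:0\le t<R\}$ lies in $\Omega$, but its endpoint $R\xi$ does not. Hence some holomorphic function $F$ on $\Omega$ is unbounded on this segment. Let $P_d$ be the homogeneous part of degree $d$ of the Taylor series of $F$ at $0$. By the one-variable Taylor theorem,
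$$F(tz)=\sum_{d\ge0}P_d(z)t^d\qquad\big(z\in S,\ |t|<e^{-\varphi([z])}\big).$$

For $z=\xi$, the radius of convergence is exactly $R$, since a larger radius would make $F$ bounded on the segment. Thus $\limsup_d|P_d(\xi)|^{1/d}=1/R>e^c$. So $P_d$ satisfies the third inequality in (2) for infinitely many $d$.

By upper semicontinuity, there is a real $b'<b$ with $\varphi<b'$ on $L$. Then $e^{-b'}S_L$ is a compact subset of $\Omega$, so $|F|\le M$ on it for some $M$. Cauchy's inequality on the circle $|t|=e^{-b'}$ gives $|P_d|\le Me^{b'd}$ on $S_L$. So $P_d$ satisfies the second inequality in (2) for all large $d$. The same argument, with $(\mathbb P^n,a)$ in place of $(L,b)$, gives the first inequality for all large $d$. Hence some $P_d$ with $d\ge1$ satisfies all three. ∎

## 3. Proof of the Theorem

For each integer $k\ge1$, let $\mathcal F_k$ be the set of rational forms $p$ such that
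$$u_p<k\ \text{ on }\mathbb P^n,\qquad u_p<-k^2\ \text{ on }K_1\cup\dots\cup K_k. \tag{3}$$
The family $\mathcal F=\bigcup_k\mathcal F_k$ is countable. It is infinite, since it contains all small nonzero rational multiples of $z_0$. List it as $p_1,p_2,\dots$, choose positive integers $m_i$ such that the degrees $d_i=m_i\deg p_i$ strictly increase, and set
$$f=\sum_{i\ge1}p_i^{m_i},\qquad U=\sup_{p\in\mathcal F}u_p.$$
For $|z|=1$, the coefficient of $t^{d_i}$ in $f(tz)$ has modulus $\exp\big(d_i\,u_{p_i}([z])\big)$, and all other coefficients vanish. By the root test,
$$\operatorname{Conv}(f)=\{U<+\infty\}.$$
We show that this set is $K$.

**If $x\notin K$, then $U(x)=+\infty$.** For each $j$, since $x\notin K_j^*$, there is $\varphi_j\in\mathcal P$ that equals $-\infty$ on $K_j$ and is finite at $x$. After subtracting a constant, we may assume $\varphi_j\le0$. Fix $k$. For small $\varepsilon\in(0,1/k]$, the function
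$$\varphi=k-1+\varepsilon(\varphi_1+\dots+\varphi_k)$$
belongs to $\mathcal P$ by (1), and satisfies
$$\varphi<k\ \text{ on }\mathbb P^n,\qquad \varphi=-\infty\ \text{ on }K_1\cup\dots\cup K_k,\qquad \varphi(x)>k-2.$$
The Lemma, with $(a,b,c)=(k,-k^2,k-2)$, gives $p\in\mathcal F_k$ with $u_p(x)>k-2$. As $k$ is arbitrary, $U(x)=+\infty$.

**If $U(x)=+\infty$, then $x\notin K$.** For each $i\ge1$, choose an index $k_i$ and a form $q_i\in\mathcal F_{k_i}$ with $u_{q_i}(x)>2^i$. The first inequality in (3) forces $k_i>2^i$. The function
$$\psi_i=\frac{u_{q_i}}{k_i}-1$$
belongs to $\mathcal P$, because $0<1/k_i\le1$. By (3) and the choice of $q_i$,
$$\psi_i<0\ \text{ on }\mathbb P^n,\qquad \psi_i<-k_i<-2^i\ \text{ on }K_1\cup\dots\cup K_i,\qquad \psi_i(x)>-1.$$
By (1), the sum $\psi=\sum_{i\ge1}2^{-i}\psi_i$ belongs to $\mathcal P$, and $\psi(x)\ge-1$. On $K_j$, every term with $i\ge j$ is less than $-1$, so $\psi=-\infty$ there. Hence $x\notin K_j^*$ for every $j$.

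Thus $\operatorname{Conv}(f)=K$. Finally, each $K_j^*$ lies in the $-\infty$ set of some $\varphi\in\mathcal P$ with $\varphi\not\equiv-\infty$, so it has measure zero. Hence $K\ne\mathbb P^n$. A convergent series converges along every line, so $f$ is divergent. ∎

The construction also recovers [2, Theorem 3.4].

**Corollary.** *The pluripolar hull of a compact pluripolar set $E\subset\mathbb P^n$ is an $F_\sigma$ set.*

*Proof.* Take $K_j=E$ for all $j$. Then $E^*=\bigcup_{m\ge1}\bigcap_{p\in\mathcal F}\{u_p\le m\}$. Each set $\{u_p\le m\}$ is closed, since $e^{u_p}$ is continuous. ∎

## 4. Attribution of ideas

Turning a countable family of forms into one series by taking powers is a standard device, credited in [2] to Sathaye [9]. Arranging the forms in levels, with a global bound on each level, appears in [2], which follows [7]. Rescaling and summing negative functions of $\mathcal P$ is also standard and is used in [2].

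The Lemma is of classical type and is essentially equivalent to [2, Proposition 3.3]. Its proof, by expanding a holomorphic function on an auxiliary pseudoconvex domain, follows the method of Bremermann [1] and Siciak [10].

The new ingredient is the family (3), together with the observation that its set of pointwise boundedness is exactly $\bigcup_jK_j^*$.

## References

1. H. J. Bremermann, On the conjecture of the equivalence of the plurisubharmonic functions and the Hartogs functions, *Math. Ann.* **131** (1956), 76–86.
2. J. Chen and D. Ma, Pluripolar hulls and convergence sets, arXiv preprint, October 2017.
3. V. Guedj and A. Zeriahi, Intrinsic capacities on compact Kähler manifolds, *J. Geom. Anal.* **15** (2005), 607–639.
4. L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.
5. P. Lelong, On a problem of M. A. Zorn, *Proc. Amer. Math. Soc.* **2** (1951), 11–19.
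6. N. Levenberg and R. E. Molzon, Convergence sets of a formal power series, *Math. Z.* **197** (1988), 411–420.
7. D. Ma and T. S. Neelon, On convergence sets of formal power series, *Complex Analysis and its Synergies* **1** (2015), article 4.
8. R. M. Range, *Holomorphic Functions and Integral Representations in Several Complex Variables*, Springer, 1986.
9. A. Sathaye, Convergence sets of divergent power series, *J. Reine Angew. Math.* **283** (1976), 86–98.
10. J. Siciak, *Extremal Plurisubharmonic Functions and Capacities in $\mathbb C^n$*, Sophia Kokyuroku in Mathematics **14**, Sophia University, Tokyo, 1982.
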